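# Tight bounds for testing odd-cycle-freeness, and an exponential gap for canonical testers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Grigorescu, Raghavendra and Shapira showed that odd-cycle-freeness of $f:\mathbb F_2^n\to\{0,1\}$ can be tested with $\tilde O(\varepsilon^{-2})$ queries, and by the canonical random-subspace tester with $O(\varepsilon^{-20})$ queries. We show that the optimal bounds are $\Theta(\varepsilon^{-1}\log(1/\varepsilon))$ and $\Theta(\varepsilon^{-2})$, respectively. We also determine the complexity of tolerant testing and of distance estimation up to constant factors. Finally, we answer their main open question in the negative: there is a subspace-hereditary property, testable with $\mathrm{poly}(1/\varepsilon)$ queries, for which every canonical tester needs $2^{\Omega(1/\varepsilon)}$ queries.

## 1. Introduction

An *odd cycle* of $f:\mathbb F_2^n\to\{0,1\}$ is a sequence $x_1,\dots,x_k\in f^{-1}(1)$ with $k$ odd and $x_1+\dots+x_k=0$. If there is none, $f$ is *odd-cycle-free* (OCF). Distances are normalized Hamming distances, "$\varepsilon$-far" means at distance at least $\varepsilon$, and $\delta(f)$ is the distance from $f$ to OCF.

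An *$\varepsilon$-tester* for a property accepts its members and rejects $\varepsilon$-far functions, each with probability at least $2/3$. It is *one-sided* if it always accepts members.

A property is *linear-invariant and subspace-hereditary* if it is closed under $f\mapsto f\circ L$ for all linear maps $L$ into the domain of $f$. Its *canonical tester* reads $f$ on a uniformly random $d$-dimensional subspace and accepts if and only if the restriction has the property.

More generally, a *subspace tester* picks a uniformly random injective linear map $L:\mathbb F_2^d\to\mathbb F_2^n$, reads all $2^d$ values of $f\circ L$, and applies an arbitrary randomized decision rule to them. It may have two-sided error.

### Previous results

Bhattacharyya, Grigorescu and Shapira [BGS] proved that OCF is testable, with a tower-type bound. Bhattacharyya, Grigorescu, Raghavendra and Shapira [BGRS] reduced the problem to testing bipartiteness of dense graphs. With the tester of Alon and Krivelevich [AK], this gives $\tilde O(\varepsilon^{-2})$ queries. They also proved the bound $O(\varepsilon^{-20})$ for the canonical tester.

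Their reduction applies to distance estimation as well. Combined with the Max-Cut estimator of [ADKK], it estimates $\delta(f)$ to within $\pm\varepsilon$ using $\tilde O(\varepsilon^{-6})$ queries (see [GMRS] for this count). Combined with [GMRS], it distinguishes distance $\varepsilon$ from distance $(2+\Omega(1))\varepsilon$ using $\tilde O(\varepsilon^{-3})$ queries. To my knowledge these are the best bounds in the literature, and only the trivial lower bounds were known.

Two questions are raised in [BGRS].

1. Is $\tilde O(\varepsilon^{-2})$ tight for OCF?
2. If a subspace-hereditary property is testable with $q$ queries, does it have a canonical tester with $\mathrm{poly}(q)$ queries? This is their Question 5, which they call their main open question.

For the second question, an exponential blowup suffices [BGS], and in the graph analogue a quadratic blowup suffices [GT]. Tidor and Zhao [TZ] proved that all such properties are testable, without quantitative bounds.

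### New results

We answer both questions in the negative.

| Task for OCF | Previous upper bound | Previous lower bound | This paper |
|---|---|---|---|
| Testing | $\tilde O(\varepsilon^{-2})$ | $\Omega(\varepsilon^{-1})$ | $\Theta(\varepsilon^{-1}\log(1/\varepsilon))$ |
| Canonical testing | $O(\varepsilon^{-20})$ | $\Omega(\varepsilon^{-1})$ | $\Theta(\varepsilon^{-2})$ |
| Estimating $\delta(f)$ to $\pm\varepsilon$ | $\tilde O(\varepsilon^{-6})$ | $\Omega(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-2}\log(1/\varepsilon))$ |

Unless stated otherwise, lower bounds are for $n$ sufficiently large in terms of $\varepsilon$.

**Theorem 1.** As $\varepsilon\to0$, OCF has a nonadaptive one-sided $\varepsilon$-tester with $(2+o(1))\,\varepsilon^{-1}\ln(1/\varepsilon)$ queries. Every $\varepsilon$-tester, even an adaptive two-sided one, needs $(\frac12-o(1))\,\varepsilon^{-1}\ln(1/\varepsilon)$ queries.

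**Theorem 2.** The canonical tester is an $\varepsilon$-tester for OCF whenever $2^d\ge 63/\varepsilon^2$. For $\varepsilon\le1/8$, every subspace $\varepsilon$-tester for OCF has $2^d>1/(240\varepsilon^2)$.

**Theorem 3.**

(a) Let $0\le\varepsilon_1<\varepsilon_2\le1/6$, let $\Delta=\varepsilon_2-\varepsilon_1$, and put
$$Q=\frac{\varepsilon_2}{\Delta^2}\ln\frac1\Delta .$$
One can distinguish $\delta(f)\le\varepsilon_1$ from $\delta(f)\ge\varepsilon_2$ with $O(Q)$ nonadaptive queries. Even adaptive algorithms need $\Omega(Q)$ queries as soon as $2^n\ge CQ$, where $C$ is an absolute constant.

(b) Estimating any one of the following to within $\pm\varepsilon$ has query complexity $\Theta(\varepsilon^{-2}\log(1/\varepsilon))$, with or without adaptivity: the distance $\delta(f)$, the smallest Fourier coefficient of $f$, and the distance from $f$ to the linear functions.

**Theorem 4.** There is a linear-invariant, subspace-hereditary property $\mathcal P$ with a nonadaptive one-sided $\varepsilon$-tester making $O(\varepsilon^{-6})$ queries, such that for every $\varepsilon\le1/32$, every subspace $\varepsilon$-tester for $\mathcal P$ makes at least $2^{1/(16\varepsilon)-2}$ queries.

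### Methods

The upper bounds rest on the fact that restriction to a random subspace of size $O(\delta(f)^{-2})$ preserves the distance to OCF up to a constant factor (Theorem 7). Our query-optimal testers choose a subspace of polynomial size and read only a few random points in it. The adaptive lower bounds all follow from one martingale inequality (Lemma 9).

Several ingredients have precedents. Controlling a restricted spectrum by fourth-order quantities is the approach of [BGRS]. Lemma 6 replaces their separate treatment of large and small coefficients with a single inequality. Viewing a random restriction as a hashing of Fourier coefficients is standard; see [GOSSW]. Sampling inside a random subspace was used for Reed–Muller testing by Minzer and Zheng [MZ], and by Kelman, Meir and Zheng [KMZ], who call it semi-sample-based testing.

## 2. Preliminaries

Write $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$ and $\hat f(\alpha)=\mathbb E_x f(x)\chi_\alpha(x)$. Let $\rho(f)=\hat f(0)$ and $\mu(f)=\min_\alpha\hat f(\alpha)$. The convolution $(f*f)(z)=\mathbb E_xf(x)f(x+z)$ has Fourier coefficients $\hat f(\alpha)^2$.

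The linear system $\{\alpha\cdot x=1: f(x)=1\}$ in the unknown $\alpha$ is solvable exactly when $f$ is OCF. This gives the formula of [BGRS]:
$$\delta(f)=\min_\alpha\Pr_x[f(x)=1,\ \alpha\cdot x=0]=\frac{\rho(f)+\mu(f)}2. \tag{1}$$

Let $L:\mathbb F_2^d\to\mathbb F_2^n$ be a uniformly random linear map. It sends linearly independent vectors to independent uniform vectors. In particular, the points $Ly$ for $y\ne0$ are uniform and pairwise independent. The map fails to be injective with probability at most $2^{d-n}$, and fails to be surjective with probability at most $2^{n-d}$.

We use the Chernoff bounds for a binomial variable $X$ with mean $m$:
$$\Pr[X\ge\lambda]\le e^{-(\lambda-m)^2/(2\lambda)}\ \ (\lambda> m),\qquad \Pr[X\le\lambda]\le e^{-(m-\lambda)^2/(2m)}\ \ (\lambda< m).$$

**Lemma 5.** If $X_1,\dots,X_{m-1}$ are pairwise independent, each with mean $a$ and second moment $\nu$, then $\mathbb E\big(\frac1m\sum_iX_i-a\big)^2\le\nu/m$.

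*Proof.* The left side equals $\big((m-1)(\nu-a^2)+a^2\big)/m^2$, and $a^2\le\nu$. ∎

## 3. Random restrictions preserve the distance

In Sections 3 and 4, let $d\ge1$ and $h=2^d$, and let $L:\mathbb F_2^d\to\mathbb F_2^n$ be a uniformly random linear map. Define $g:\mathbb F_2^d\to\{0,1\}$ by
$$g(0)=0,\qquad g(y)=f(Ly)\quad(y\ne0).$$
We abbreviate $\rho=\rho(f)$, $\mu=\mu(f)$ and $\delta=\delta(f)$.

The next lemma says that every large Fourier coefficient of $g$ is close to some Fourier coefficient of $f$.

**Lemma 6.** Let $\Lambda=\{0\}\cup\{\hat f(\alpha):\alpha\in\mathbb F_2^n\}\subset\mathbb R$. Then
$$\mathbb E_L\sum_{\beta\in\mathbb F_2^d}\hat g(\beta)^2\operatorname{dist}(\hat g(\beta),\Lambda)^2\le\frac{4\rho^2}h+\frac\rho{h^2}.$$

*Proof.* For each $\beta$ put
$$W_\beta=\sum_{\alpha:\,L^{\mathsf T}\alpha=\beta}\hat f(\alpha)^2,\qquad D_\beta=\hat g(\beta)^2-W_\beta,\qquad T_\beta=\sum_{\alpha:\,L^{\mathsf T}\alpha=\beta}\hat f(\alpha)^2\big(\hat g(\beta)-\hat f(\alpha)\big)^2 .$$
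Fix $\beta$, and let $s=\hat g(\beta)$ and $m=\operatorname{dist}(s,\Lambda)^2$. Then $W_\beta m\le T_\beta$. Also $m\le s^2$, because $0\in\Lambda$. Hence
$$s^2m=W_\beta m+D_\beta m\le T_\beta+\tfrac12D_\beta^2+\tfrac12m^2\le T_\beta+\tfrac12D_\beta^2+\tfrac12s^2m,$$
and so
$$s^2m\le2T_\beta+D_\beta^2. \tag{2}$$

*The terms $T_\beta$.* We have $\hat g(L^{\mathsf T}\alpha)=\frac1h\sum_{y\ne0}f(Ly)\chi_\alpha(Ly)$. By Lemma 5,
$$\mathbb E\big(\hat g(L^{\mathsf T}\alpha)-\hat f(\alpha)\big)^2\le\rho/h\quad\text{for every }\alpha. \tag{3}$$
Since $\sum_\alpha\hat f(\alpha)^2=\rho$, we get $\mathbb E\sum_\beta T_\beta\le\rho^2/h$.

*The terms $D_\beta$.* Let $\varphi=f*f$. The Fourier coefficients of $\varphi\circ L$ are the $W_\beta$. By Parseval's identity,
$$\sum_\beta D_\beta^2=\frac1h\sum_{z\in\mathbb F_2^d}\big((g*g)(z)-\varphi(Lz)\big)^2 .$$
The summand for $z=0$ is $(\hat g(0)-\rho)^2$. By (3), its expectation is at most $\rho/h$.

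For $z\ne0$, choose one representative $y$ from each of the $h/2-1$ nontrivial cosets of $\{0,z\}$. Summing over these representatives,
$$(g*g)(z)=\frac2h\sum_yf(Ly)f(Ly+Lz).$$
If $y,y'$ are distinct representatives, then $y,y',z$ are linearly independent. So, conditionally on $Lz$, the terms of this sum are pairwise independent $\{0,1\}$-valued variables with mean $\varphi(Lz)$. By Lemma 5, the summand for $z$ has expectation at most $\frac2h\,\mathbb E\varphi(Lz)=2\rho^2/h$.

Thus $\mathbb E\sum_\beta D_\beta^2\le2\rho^2/h+\rho/h^2$. Summing (2) over $\beta$ and taking expectations finishes the proof. ∎

**Theorem 7.** Suppose that $f$ is not the indicator of $\{0\}$, and let $0<\eta\le\delta$. Then
$$\Pr[\delta(g)\le\delta-\eta]\le\frac{21\,\delta^2}{h\eta^4}.$$

*Proof.* We may assume $h\ge1/\rho$, since otherwise $\delta^2/(h\eta^4)\ge1/(h\delta^2)\ge1/(h\rho)>1$. The bound in Lemma 6 is then at most $5\rho^2/h$.

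By the hypotheses, there is an $x_0\ne0$ with $f(x_0)=1$. Therefore
$$\sum_\alpha\hat f(\alpha)\big(1-\chi_\alpha(x_0)\big)=f(0)-1\le0.$$
The weights $1-\chi_\alpha(x_0)$ are nonnegative and not all zero, so $\mu\le0$. Hence $\min\Lambda=\mu$.

By (3), the event $\hat g(0)<\rho-\eta$ has probability at most $\rho/(h\eta^2)\le\delta^2/(h\eta^4)$.

Suppose instead that $\hat g(0)\ge\rho-\eta$ and $\delta(g)\le\delta-\eta$. By (1), the smallest coefficient $s=\mu(g)$ satisfies
$$s=2\delta(g)-\hat g(0)\le 2\delta-\rho-\eta=\mu-\eta.$$
So $\operatorname{dist}(s,\Lambda)\ge\eta$ and $|s|\ge\eta+|\mu|$. Moreover,
$$\rho=2\delta+|\mu|\le\frac{2\delta}\eta\big(\eta+|\mu|\big)\le\frac{2\delta}\eta|s| .$$
The sum in Lemma 6 is therefore at least $\rho^2\eta^4/(4\delta^2)$. By Markov's inequality, this has probability at most $20\delta^2/(h\eta^4)$. ∎

**Corollary 8.** For every $f$ and every $\eta\in[2^{-n},1]$,
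$$\Pr\big[|\delta(g)-\delta|>\eta\big]\le\frac{22}{h\eta^4}.$$

*Proof.* The event $\delta(g)<\delta-\eta$ is impossible unless $\delta>\eta\ge2^{-n}$, and in that case Theorem 7 applies.

For the other tail, let $\alpha$ attain the minimum in (1). Using $L^{\mathsf T}\alpha$ in the formula (1) for $g$ gives
$$\delta(g)\le\frac1h\sum_{y\ne0}f(Ly)\,\mathbf 1[\alpha\cdot Ly=0].$$
By Lemma 5, the right side exceeds $\delta+\eta$ with probability at most $\delta/(h\eta^2)\le 1/(h\eta^4)$. ∎

## 4. The upper bounds

### Theorem 1

Fix $\gamma\in(0,1)$. Let $h=2^d$ be the least power of two with $h\ge126/(\gamma^4\varepsilon^2)$, and let
$$q=\left\lceil\frac{\ln(6h)}{(1-\gamma)\varepsilon}\right\rceil.$$

> **The tester.** Choose $L$, and choose independent uniform points $y_1,\dots,y_q\in\mathbb F_2^d$. Query $f$ at $0,Ly_1,\dots,Ly_q$. Reject if $f(0)=1$, or if the system $\{\beta\cdot y_i=1: g(y_i)=1\}$ has no solution $\beta\in\mathbb F_2^d$. Otherwise accept.

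If $f(0)=1$, then $f$ has an odd cycle of length one. If the system is unsolvable, then $(0,1)\in\mathbb F_2^{d}\times\mathbb F_2$ is a sum of at most $d+1$ vectors $(y_i,1)$ with $g(y_i)=1$. The corresponding points $Ly_i$ form an odd cycle of $f$. So the tester is one-sided, and in fact
$$\text{it rejects only if $f$ has an odd cycle of length at most $d+1$.} \tag{4}$$

Now suppose $\delta\ge\varepsilon$ and $f(0)=0$. Theorem 7 with $\eta=\gamma\delta$ shows that $\delta(g)>(1-\gamma)\varepsilon$ with probability at least $5/6$. In that case, by (1), each fixed $\beta$ solves the system with probability at most $e^{-(1-\gamma)\varepsilon q}\le1/(6h)$. A union bound over the $h$ choices of $\beta$ shows that the tester accepts with total probability at most $1/3$.

For small $\varepsilon$, take $\gamma=1/\ln(1/\varepsilon)$. Then $q+1=(2+o(1))\,\varepsilon^{-1}\ln(1/\varepsilon)$. ∎

### Theorem 2

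If $d\ge n$, the tester reads all of $f$. If $f(0)=1$, it always rejects. So assume $d<n$, $f(0)=0$ and $\delta\ge\varepsilon$.

Choose $L$, and then choose a uniformly random $d$-dimensional subspace $U$ containing its image. By symmetry, $U$ is uniformly distributed. If $f|_U$ is OCF, then so is $g$. By Theorem 7 with $\eta=\delta$, this has probability at most $21/(h\varepsilon^2)\le1/3$. ∎

### Theorem 3

Let $\eta=\Delta/4$ in part (a) and $\eta=\varepsilon/2$ in part (b). If $2^n<1/\eta$, read all of $f$. Otherwise let $h$ be the least power of two with $h\ge220/\eta^4$. By Corollary 8, $|\delta(g)-\delta|\le\eta$ with probability at least $9/10$. Fix an $L$ for which this holds.

Query $g$ at independent uniform points $y_1,\dots,y_q$, and set
$$X_\beta=\#\{i:g(y_i)=1,\ \beta\cdot y_i=0\}.$$
Each $X_\beta$ is binomial, and $\min_\beta\mathbb EX_\beta=q\,\delta(g)$ by (1).

(a) Accept if and only if $\min_\beta X_\beta\le q(\varepsilon_1+\varepsilon_2)/2$. If $\delta\le\varepsilon_1$, some $X_\beta$ has mean at most $q(\varepsilon_1+\Delta/4)$. If $\delta\ge\varepsilon_2$, every $X_\beta$ has mean at least $q(\varepsilon_2-\Delta/4)$. By the Chernoff and union bounds, the error probability in either case is at most $h\exp(-q\Delta^2/(32\varepsilon_2))$. This is at most $1/10$ for some $q=O(Q)$.

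(b) Output $\min_\beta X_\beta/q$. Take $q=O(\varepsilon^{-2}\log h)$ large enough that, with probability at least $9/10$, every $X_\beta/q$ is within $\varepsilon/2$ of its mean. The output is then within $\varepsilon$ of $\delta$.

The density $\rho$ can be estimated with $O(\varepsilon^{-2})$ samples. The other two quantities are $\mu=2\delta-\rho$ and the distance to linearity, which equals $\min(\rho,\frac12+\mu)$. Rescaling $\varepsilon$ by a constant gives estimates of both. ∎

## 5. Lower bounds for adaptive algorithms

Let $0<\sigma\le p\le1/2$. Consider two distributions on functions $f:\mathbb F_2^n\to\{0,1\}$.

* Under $\mathcal D_0$, the values $f(x)$ are independent, and each equals $1$ with probability $p$.
* Under $\mathcal D_1$, first choose $\alpha\in\mathbb F_2^n$ uniformly. Given $\alpha$, the values are independent and $\Pr[f(x)=1]=p-\sigma\chi_\alpha(x)$.

**Lemma 9.** Let $\kappa=\sigma^2/(p(1-p))$. For every adaptive $q$-query algorithm, the acceptance probabilities under $\mathcal D_0$ and $\mathcal D_1$ differ by at most $\frac12\sqrt{\kappa(1+\kappa)^q}$. In particular, if they differ by at least $1/4$ and $\kappa\le\kappa_0$, then
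$$q\ge\frac1{\kappa_0}\ln\frac1{4\kappa_0}. \tag{5}$$

*Proof.* We may assume that the algorithm is deterministic and queries exactly $q\le 2^n$ distinct points $x_1,\dots,x_q$. Let $b_t=f(x_t)$ and
$$\xi_t=\frac{\sigma(p-b_t)}{p(1-p)}.$$
All expectations below are under $\mathcal D_0$. There the $\xi_t$ are independent, with mean $0$ and variance $\kappa$.

For $x\in\mathbb F_2^n$ define
$$M_t(x)=2^{-n}\sum_\alpha\chi_\alpha(x)\prod_{i\le t}\big(1+\xi_i\chi_\alpha(x_i)\big).$$
The factor $1+\xi_i\chi_\alpha(x_i)$ is the probability of the answer $b_i$ under $\mathcal D_1$ given $\alpha$, divided by its probability under $\mathcal D_0$. Hence $M_q(0)$ is the likelihood ratio of the transcript. The total variation distance between the two transcript distributions is $\frac12\mathbb E|M_q(0)-1|$.

We have $M_0=\mathbf 1_{\{0\}}$ and
$$M_t(x)=M_{t-1}(x)+\xi_tM_{t-1}(x+x_t).$$
The point $x_t$ is determined by $b_1,\dots,b_{t-1}$, so $(M_t(x))_t$ is a martingale for each $x$. Squaring the recursion and taking expectations gives
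$$\mathbb E\sum_xM_q(x)^2=(1+\kappa)^q,\qquad \mathbb E\big(M_q(0)-1\big)^2=\kappa\sum_{t=1}^q\mathbb E\,M_{t-1}(x_t)^2 .$$
Again because $x_t$ is determined by the earlier answers,
$$M_{t-1}(x_t)=\mathbb E[M_q(x_t)\mid b_1,\dots,b_{t-1}].$$
By Jensen's inequality, $\mathbb E\,M_{t-1}(x_t)^2\le\mathbb E\,M_q(x_t)^2$. Since the $x_t$ are distinct,
$$\mathbb E\big(M_q(0)-1\big)^2\le\kappa\,\mathbb E\sum_{t=1}^qM_q(x_t)^2\le\kappa\,\mathbb E\sum_xM_q(x)^2=\kappa(1+\kappa)^q .$$
The first claim follows by Cauchy–Schwarz. A difference of at least $1/4$ forces $\kappa_0e^{\kappa_0q}\ge1/4$, which is (5). ∎

For fixed $p$ and $\sigma$, Hoeffding's inequality and a union bound over the Fourier coefficients give the following limits in probability as $n\to\infty$:
$$(\rho,\mu)\to(p,0)\ \text{ under }\mathcal D_0,\qquad(\rho,\mu)\to(p,-\sigma)\ \text{ under }\mathcal D_1. \tag{6}$$

### Theorem 1

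Take $p=\sigma=2\varepsilon(1+\varepsilon)$. Under $\mathcal D_1$, the function vanishes wherever $\alpha\cdot x=0$, so it is OCF. Under $\mathcal D_0$, (1) and (6) give $\delta(f)\to p/2>\varepsilon$.

For large $n$, a tester therefore has acceptance probabilities differing by at least $1/4$. Since $\kappa=p/(1-p)=(2+o(1))\varepsilon$, inequality (5) gives $q\ge(\frac12-o(1))\,\varepsilon^{-1}\ln(1/\varepsilon)$. ∎

### Theorem 3

(a) Let $N=2^n$, $p=2\varepsilon_2+\Delta\le1/2$ and $\sigma=\min(p,4\Delta)$. Then $p-\sigma=\max(0,2\varepsilon_1-\Delta)$. Put $K=\varepsilon_2/\Delta^2$, so that $\Delta^{-1}\le K\le\Delta^{-2}$.

Under $\mathcal D_0$, the number of ones in a fixed hyperplane has mean $N(\varepsilon_2+\Delta/2)$. By (1) and the Chernoff and union bounds,
$$\Pr_{\mathcal D_0}[\delta(f)<\varepsilon_2]\le Ne^{-N/(12K)}\le24Ke^{-N/(24K)}.$$
Under $\mathcal D_1$ with $\alpha\ne0$, the number of ones in $\alpha^\perp$ is either identically zero or binomial with mean $N(\varepsilon_1-\Delta/2)$. So
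$$\Pr_{\mathcal D_1}[\delta(f)>\varepsilon_1]\le1/N+e^{-N/(8K)}.$$
If $N\ge CK\ln(1/\Delta)$ for a large absolute constant $C$, both probabilities are at most $1/100$. A correct algorithm then has acceptance probabilities differing by at least $1/4$.

We have $\kappa\le\kappa_0:=16/K\le16\Delta$. So (5) gives
$$q\ge\frac K{16}\ln\frac1{64\Delta},$$
which is at least $Q/32$ when $\Delta\le2^{-12}$. For larger $\Delta$ we have $Q=O(1)$, and at least one query is necessary.

(b) For small $\varepsilon$, take $p=1/2$ and $\sigma=5\varepsilon$. By (6), each of $\delta$, $\mu$ and $\min(\rho,\frac12+\mu)$ has limits under the two distributions that differ by at least $5\varepsilon/2$. An estimator with error $\varepsilon$ therefore distinguishes the distributions. Apply (5) with $\kappa_0=100\varepsilon^2$. ∎

## 6. The lower bound for subspace testers of OCF

We now finish the proof of Theorem 2. Let $t\ge1$ be the largest integer with $2^{-t-2}\ge\varepsilon$, so $2^t>1/(8\varepsilon)$. Let $n\ge2t+3$.

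Write a point of $\mathbb F_2^n$ as $(u,v,a,b,\dots)$, with $u,v\in\mathbb F_2^t$ and $a,b\in\mathbb F_2$. Define
$$f_{\rm yes}=\mathbf 1\big[(u=0,\ a=1)\text{ or }(v=0,\ a=1)\big],$$
$$f_{\rm no}=\mathbf 1\big[(u=0,\ a=1)\text{ or }(v=0,\ b=1)\big].$$
The function $f_{\rm yes}$ is supported on $\{a=1\}$, so it is OCF.

Let $K_1=\{u=0\}$ and $K_2=\{v=0\}$. The linear forms $a$ and $b$ differ on $K_1\cap K_2$. So every linear form $\alpha$ differs from $a$ on $K_1$, or from $b$ on $K_2$. In the first case, at least a quarter of the points of $K_1$ have $a=1$ and $\alpha\cdot x=0$. The second case is symmetric. By (1), $\delta(f_{\rm no})\ge2^{-t-2}\ge\varepsilon$.

Let $L:\mathbb F_2^d\to\mathbb F_2^n$ be a uniformly random linear map, and condition on its $u$- and $v$-components. These determine the subspaces $V_i=L^{-1}(K_i)$. Except with probability $2^{d-2t}$, we have $V_1\cap V_2=\{0\}$.

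In that case, the restrictions of a uniform linear form to $V_1$ and to $V_2$ are independent and uniform. Hence the pairs
$$\big((a\circ L)|_{V_1},\,(a\circ L)|_{V_2}\big)\quad\text{and}\quad\big((a\circ L)|_{V_1},\,(b\circ L)|_{V_2}\big)$$
have the same conditional distribution. The same therefore holds for $f_{\rm yes}\circ L$ and $f_{\rm no}\circ L$.

Requiring $L$ to be injective changes each distribution by at most $2^{d-n}$ in total variation. So a subspace tester must satisfy
$$\tfrac13\le2^{d-2t}+2^{d-n+1}\le\tfrac54\,2^{d-2t}.$$
Thus $2^d\ge\frac4{15}4^t>1/(240\varepsilon^2)$. ∎

## 7. An exponential gap: proof of Theorem 4

Quadratic forms of large rank look alike on every small random subspace, although their ranks can be told apart with few queries. We attach a rank restriction to each odd cycle length. This produces a single property that exhibits the gap at every scale $\varepsilon$.

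For $G:\mathbb F_2^k\to\{0,1\}$, let $\langle G\rangle$ be the class of all functions $G\circ M$, where $M:\mathbb F_2^n\to\mathbb F_2^k$ is linear and $n$ is arbitrary. Degrees refer to polynomials over $\mathbb F_2$. We use two known facts.

* Distinct functions of degree at most $e$ are at distance at least $2^{-e}$.
* Having degree at most $e$ has a nonadaptive one-sided $\varepsilon$-tester with $O(2^e+1/\varepsilon)$ queries [BKSSZ].

### 7.1 Testing $\langle G\rangle$

**Lemma 10.** If $G:\mathbb F_2^k\to\{0,1\}$ has degree at most $e$, where $1\le e\le k$, then $\langle G\rangle$ has a nonadaptive one-sided $\varepsilon$-tester with $O(k^22^e+1/\varepsilon)$ queries.

*Proof.* Let $D=3k+12$, and let $L:\mathbb F_2^D\to\mathbb F_2^n$ be a uniformly random linear map.

*Claim. If $P\notin\langle G\rangle$ has degree at most $e$, then $\Pr[P\circ L\in\langle G\rangle]\le1/16$.*

Consider the subspace $I(P)=\{z:P(x+z)=P(x)\text{ for all }x\}$. For members of $\langle G\rangle$, this subspace has codimension at most $k$.

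Suppose first that $I(P)$ has codimension at most $k$, and let $\pi$ be the quotient map by $I(P)$. Except with probability $2^{k-D}$, the map $\pi L$ is onto. Then there is a linear map $R$ with $\pi LR=\pi$, so $P=(P\circ L)\circ R$. It follows that $P\circ L\notin\langle G\rangle$.

Otherwise, fix a linear surjection $\pi:\mathbb F_2^n\to\mathbb F_2^{k+1}$ that vanishes on $I(P)$. Write $\mathbb F_2^D=Y_1\oplus Y_2$ with $\dim Y_1=k+6$ and $\dim Y_2=2k+6$. Except with probability $1/32$, the map $\pi L|_{Y_1}$ is onto. Fix such an $L|_{Y_1}$, and a $(k+1)$-dimensional subspace $Z\le Y_1$ on which $\pi L$ is injective.

For $z\in Z\setminus\{0\}$, the function $x\mapsto P(x+Lz)+P(x)$ is nonzero and has degree at most $e$. So it has density at least $2^{-e}$. By Lemma 5 and Markov's inequality, it vanishes on all of $L(Y_2)$ with probability at most $2^e/|Y_2|\le2^{-k-6}$.

By a union bound, $Z\cap I(P\circ L)=\{0\}$ except with probability $1/32$. In that case $I(P\circ L)$ has codimension greater than $k$. This proves the claim.

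*The tester.* Run the degree-$e$ tester with parameter $\varepsilon'=\min(\varepsilon,2^{-e-6})$, and reject if it rejects. Also choose $L$ and query $f\circ L$ at $2^{e+1}(kD+3)$ independent uniform points. Reject if no function $G\circ M$, with $M:\mathbb F_2^D\to\mathbb F_2^k$ linear, agrees with all the answers. This tester is nonadaptive and one-sided, and it has the stated complexity.

*Soundness.* Let $f$ be $\varepsilon$-far from $\langle G\rangle$. If $f$ is $\varepsilon'$-far from having degree at most $e$, the first step rejects with probability at least $2/3$. Otherwise $\operatorname{dist}(f,P)<\varepsilon'$ for some $P$ of degree at most $e$, and necessarily $P\notin\langle G\rangle$. Then
$$\mathbb E\operatorname{dist}(f\circ L,P\circ L)\le\varepsilon'+2^{-D}\le2^{-e-5}.$$
By Markov's inequality and the claim, with probability at least $7/8$ this distance is at most $2^{-e-1}$ and $P\circ L\notin\langle G\rangle$.

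In that case $f\circ L$ is $2^{-e-1}$-far from each of the at most $2^{kD}$ functions $G\circ M$. The probability that one of them agrees with all the answers is at most $2^{kD}\exp(-kD-3)<1/16$. So the tester accepts with probability at most $3/16$. ∎

### 7.2 The property

For odd $t\ge3$, let $C_t\subset\mathbb F_2^{t-1}$ consist of the $t-1$ standard basis vectors and their sum. The only nonempty zero-sum subset of $C_t$ is $C_t$ itself. Define
$$G_{t,r}(u,v,w)=\mathbf 1_{C_t}(u)\,(v\cdot w),\qquad u\in\mathbb F_2^{t-1},\quad v,w\in\mathbb F_2^r .$$
Let $G_t=G_{t,2^t}$. It has degree at most $t+1$ and is a function of $k_t=t-1+2^{t+1}$ variables. Put
$$\mathcal P=\mathrm{OCF}\ \cup\bigcup_{t\ge3\text{ odd}}\langle G_t\rangle .$$
Each class in this union is closed under composition with linear maps. So $\mathcal P$ is linear-invariant and subspace-hereditary.

**Lemma 11.** If $f\in\langle G_t\rangle$, then $f$ has no odd cycle of length less than $t$, and $\delta(f)\le2^{1-t}$.

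*Proof.* Write $f=G_t\circ M$, and let $\pi$ be the $u$-component of $M$. Then $\pi$ maps any odd cycle of $f$ to a zero-sum sequence of odd length in $C_t$. The elements that occur an odd number of times form a nonempty zero-sum subset. So every element of $C_t$ occurs, which proves the first statement.

If $f$ has an odd cycle at all, then $\pi$ is onto. Setting $f$ to zero on the fibre of one element of $C_t$ destroys every odd cycle, and this fibre has density $2^{1-t}$. ∎

### 7.3 The efficient tester

Take the OCF tester of Section 4 with $\gamma=1/2$, and let $T=d+1$, where $d$ is the dimension it uses. Then $2^T=O(\varepsilon^{-2})$.

Run this tester twice. For each odd $t$ with $3\le t\le T$, run the tester of Lemma 10 for $\langle G_t\rangle$ independently $T-t+2$ times. Reject if and only if, for every class tested, at least one of its runs rejects.

Members of OCF, and members of $\langle G_t\rangle$ with $t\le T$, are always accepted. If $f\in\langle G_t\rangle$ with $t>T$, then by (4) and Lemma 11 the OCF tester never rejects, so $f$ is again accepted.

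If $f$ is $\varepsilon$-far from $\mathcal P$, it is $\varepsilon$-far from each class. It is then accepted with probability at most $\frac19+\sum_{j\ge2}3^{-j}<\frac13$.

The number of queries is
$$O\big(\varepsilon^{-1}\log(2/\varepsilon)\big)+\sum_{t=3}^T(T-t+2)\,O(8^t+1/\varepsilon)=O(\varepsilon^{-6}).$$

### 7.4 The lower bound

Let $t\ge3$ be the largest odd integer with $2^{-t-2}\ge\varepsilon$, so $2^t>1/(16\varepsilon)$. Put $R=k_t+t+2$ and $F=G_{t,R}$. Regard both $G_t$ and $F$ as functions on $\mathbb F_2^n$, for any $n\ge t-1+2R$, by adding dummy variables. Then $G_t\in\mathcal P$.

**$F$ is $\varepsilon$-far from $\mathcal P$.** As a real-valued function, $F=(c-B)/2$, where
$$c=\mathbf 1_{C_t}(u),\qquad B=\mathbf 1_{C_t}(u)\,(-1)^{v\cdot w}.$$
On $\mathbb F_2^{2R}$, every Fourier coefficient of $(-1)^{v\cdot w}$ has absolute value $2^{-R}$. Hence $|\hat B(\alpha)|\le2^{-R}$ for all $\alpha$.

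Also $\hat c(0)=t2^{1-t}$. No character equals $-1$ on all of $C_t$, so $\hat c(\alpha)\ge(2-t)2^{1-t}$ for all $\alpha$. By (1),
$$\rho(F)\ge\delta(F)\ge2^{-t}-2^{-R-1}.$$

Now let $f\in\mathcal P$. There are two cases.

* Suppose $f$ is OCF, or $f\in\langle G_s\rangle$ with $s\ge t+2$. Then $\delta(f)\le2^{-t-1}$ by Lemma 11. So $\operatorname{dist}(F,f)\ge\delta(F)-\delta(f)\ge2^{-t-2}$.

* Suppose $f\in\langle G_s\rangle$ with $s\le t$. Then $f$ has at most $2^{k_t}$ nonzero Fourier coefficients, each of absolute value at most $1$. So $|\mathbb E[fB]|\le2^{k_t-R}=2^{-t-2}$. On the other hand, $\mathbb E[FB]=-\rho(F)$. Since $|B|\le1$,
$$\operatorname{dist}(F,f)\ge\big|\mathbb E[(F-f)B]\big|\ge\rho(F)-2^{-t-2}\ge2^{-t-2}.$$

**Small subspaces do not distinguish $F$ from $G_t$.** Let $d\le2^t-3$ and $r\in\{2^t,R\}$. For a uniformly random linear map $L:\mathbb F_2^d\to\mathbb F_2^n$,
$$(G_{t,r}\circ L)(y)=\mathbf 1_{C_t}(\pi y)\;y^{\mathsf T}A_ry,\qquad A_r=\sum_{i=1}^ra_ib_i^{\mathsf T}.$$
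Here the linear map $\pi:\mathbb F_2^d\to\mathbb F_2^{t-1}$ and the vectors $a_i,b_i\in\mathbb F_2^d$ are independent and uniform.

For a $d\times d$ matrix $S$ of rank $j$, with $\langle\cdot,\cdot\rangle$ the entrywise inner product,
$$\mathbb E(-1)^{\langle S,A_r\rangle}=\Big(\mathbb E_{a,b}(-1)^{a^{\mathsf T}Sb}\Big)^r=2^{-rj}.$$
There are at most $2^{2dj}$ matrices of rank $j$. By Cauchy–Schwarz and Parseval, the total variation distance between $A_r$ and a uniform matrix is at most
$$\frac12\Big(\sum_{j\ge1}2^{2(d-r)j}\Big)^{1/2}\le\frac1{2\sqrt{63}}<\frac1{15}.$$
So the distributions of $G_t\circ L$ and $F\circ L$ are within $2/15$ of each other. Requiring $L$ to be injective adds at most $2^{d-n+1}<1/15$. The total is less than $1/3$, so no subspace tester of dimension $d$ can succeed on both functions.

Every subspace $\varepsilon$-tester for $\mathcal P$ therefore has $d\ge2^t-2>1/(16\varepsilon)-2$. This completes the proof of Theorem 4. ∎

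## 8. Remaining questions

The leading constant in Theorem 1 is determined only to lie between $1/2$ and $2$. Theorem 4 shows that making a $q$-query tester canonical can require $2^{\Omega(q^{1/6})}$ queries, while $2^{O(q)}$ suffice [BGS]. We have not optimized the exponent $1/6$, and its best value remains open.
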